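# Short proofs of the bounds on feedback vertex sets of planar digraphs with fixed digirth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathrm{fvs}(D)$ be the minimum size of a feedback vertex set of a digraph $D$. Dreyer, Pinlou and Valicov proved that every plane digraph $D$ has a normal set of at least $\mathrm{fvs}(D)$ directed cycles. They deduced that $\mathrm{fvs}(D)\le\frac{n-2}{g-2}$ for planar digraphs of order $n$ and digirth $g\ge3$, with equality only for the directed cycle. We give a self-contained one-page proof of their theorem, by sorting cycles according to a winding number modulo $k$. The bound and its equality case follow in a few lines.

We also shorten their lower-bound construction, and obtain $\mathrm{fvs}(D)\ge\frac{(g+2)n-2g}{g^2}$ for infinitely many $D$ of each digirth $g\ge8$. This value was previously reached for $g\ge12$.

## 1 Introduction

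A *feedback vertex set* of a graph is a set of vertices meeting all its cycles. In a digraph, only the directed cycles have to be met. We write $\mathrm{fvs}$ for the least size of such a set. Borodin [1] showed that $\mathrm{fvs}\le\frac{3n}5$ for planar graphs of order $n$. The bound $\frac n2$, conjectured by Albertson and Berman, was recently refuted (see [6, 12]).

This note concerns digraphs without loops or parallel arcs. The *digirth* is the length of a shortest directed cycle, and an *oriented graph* is a digraph without directed cycles of length 2.

### 1.1 Upper bounds

For planar digraphs of digirth $g$, Li and Mohar [9] obtained $\mathrm{fvs}\le\frac n2$ when $g\ge4$. Esperet, Lemoine and Maffray [4] obtained $\mathrm{fvs}\le\frac{2n-6}g$ when $g\ge6$.

The arc version of the problem is governed by the Lucchesi–Younger theorem [11]: in a planar digraph, the minimum number of arcs meeting all directed cycles equals the maximum number of arc-disjoint directed cycles. Dreyer, Pinlou and Valicov [3] found a counterpart for vertices. They call a set of arc-disjoint directed cycles of a plane digraph *normal* if, around each vertex, the arcs of these cycles alternately enter and leave. Their main theorem and its main consequence read as follows.

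**Theorem 1** ([3]). *Every plane digraph $D$ has a normal set of at least $\mathrm{fvs}(D)$ cycles.*

**Theorem 2** ([3]). *Let $D$ be a planar oriented graph of order $n$ and digirth $g$. Then*
$$\mathrm{fvs}(D)\le\frac{n-2}{g-2},$$
*with equality if and only if $D$ is the directed cycle of length $g$.*

Dreyer [2] has since improved the bound for $g=3$ and $g=4$.

#### Our contributions

We give short proofs of both theorems. Beyond elementary facts on plane and Eulerian graphs, they use no outside result. In particular, they do not use the Lucchesi–Younger theorem.

The proof of Theorem 1 in [3] superposes $k+1$ normal sets, following a scheme of Lucchesi and Younger [11] and Lovász [10]. It uncrosses the union into a laminar multiset and builds its inclusion forest. It then splits the cycles by depth and orientation so as to halve a multiplicity parameter, and iterates, treating even and odd values separately.

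We keep the superposition and replace everything after it by one step. Winding numbers give each arc an integer *level*. Peeling off faces shows that some maximum cycle decomposition has each cycle within one level (Lemma 6). The residues of the levels modulo $k$ then give $k$ normal sets at once.

The ingredients of this step have precedents. Describing a planar circulation by numbers on the faces is classical (see [7]), and reducing a potential modulo $k$ is a standard device in packing problems (see [14]). The exchange of two cycles in Lemma 6 is the uncrossing property of Goemans and Williamson [5], who used it to show that minimal cycles bound faces (see also [13]).

The inequality of Theorem 2 comes from Euler's formula, as in [3], but our argument for the equality case is shorter. We also prove the following bound, which appears in [3] for strongly connected digraphs.

**Theorem 3.** *Let $D$ be a planar oriented graph with $n$ vertices, $m$ arcs and digirth $g\ge4$. Then*
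$$\mathrm{fvs}(D)\le\frac{n-2}{g-3}-\frac m{g(g-3)}.$$

### 1.2 Lower bounds

Knauer, Valicov and Wenger [8] constructed planar digraphs of digirth $g$ with $\mathrm{fvs}=\frac{n-1}{g-1}$. This was improved in [3] by means of *coatings* of undirected graphs. The digirth of those examples is established through fractional arboricity for $g\ge12$, and by separate finite checks for smaller $g$.

#### Our contributions

We also use coatings, but choose them so that the digirth can be seen directly.

**Theorem 4.** *For each $g\ge4$, infinitely many planar oriented graphs $D$ of digirth $g$ satisfy the following, where $n$ is the order of $D$:*

- $\mathrm{fvs}(D)\ge\frac n{g-1}$ *if $g\in\{4,5\}$;*
- $\mathrm{fvs}(D)\ge\frac{n-2}{g-3/2}$ *if $g\in\{6,7\}$;*
- $\mathrm{fvs}(D)\ge\frac{(g+2)n-2g}{g^2}$ *if $g\ge8$.*

These are the values of [3], except for $8\le g\le11$, where $2g$ replaces the larger constant $4(g-2)$. The proofs of Theorems 1–3 do not depend on this part.

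### Definitions and notations

Cycles, paths and walks of a digraph are directed, with the exception of facial walks. A *multidigraph* may have parallel arcs. It is *Eulerian* if each vertex has equal indegree and outdegree; it need not be connected. An Eulerian multidigraph has a *decomposition*, that is, a partition of its arcs into cycles. A decomposition is *maximum* if it has as many cycles as possible. We write $n_G$, $m_G$ and $f_G$ for the numbers of vertices, arcs (or edges) and faces of $G$.

## 2 Upper bounds: normal sets and levels

### 2.1 Outline of the section

Sections 2.2 and 2.3 derive Theorems 2 and 3 from Theorem 1. Section 2.4 proves Theorem 1 and can be read on its own. Throughout, $D$ is a plane digraph and $\tau=\mathrm{fvs}(D)$.

### 2.2 Counting faces: proof of Theorem 2

Let $H$ be the union of the cycles of a normal set of size at least $\tau$, so that $m_H\ge g\tau>0$. Two consecutive arcs of a facial walk of $H$ are consecutive around their common vertex, so one enters it and the other leaves it. Every facial walk of $H$ is therefore directed and has length at least $g$. Hence $gf_H\le2m_H$, and Euler's formula gives
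$$n\ \ge\ n_H\ \ge\ 2+m_H-f_H\ \ge\ 2+\frac{g-2}g\,m_H\ \ge\ 2+(g-2)\tau .$$

The cycle of length $g$ attains this bound. Conversely, suppose that equality holds throughout. Then $H$ is spanning and connected, each of its faces is bounded by a cycle of length $g$, and $m_H=g\tau$. An arc of $D$ outside $H$ would be a chord of such a cycle. Since there are no parallel arcs, it would close a cycle shorter than $g$. Thus $D=H$.

Suppose that some vertex $v$ has outdegree at least 2. Theorem 1 gives $\tau-1$ arc-disjoint cycles in $D-v$. The other arcs of $D$ form an Eulerian digraph in which two arcs leave $v$, so they contain two more arc-disjoint cycles. Then $m_H\ge g(\tau+1)$, a contradiction. So all outdegrees equal 1, and $D$ is a cycle. ∎

### 2.3 Counting arcs: proof of Theorem 3

Take $H$ as above, but keep the unused vertices of $D$ as isolated vertices, each with one trivial facial walk. If $H$ has $c$ components, then by Euler's formula it has $m_H-n+1+c$ faces and $m_H-n+2c$ facial walks. So at least $m_H-n+2$ faces have only one facial walk, which is then nontrivial and directed. Call such faces *directed*.

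Insert the other arcs of $D$ one at a time. An arc drawn in a directed face splits it into two faces, one of which is directed. Hence $D$ has at least $m_H-n+2$ faces of length at least $g$. It has at least $m-n+2$ faces in all, each of length at least 3. Therefore
$$2m\ge3(m-n+2)+(g-3)(m_H-n+2),$$
that is, $(g-3)m_H\le g(n-2)-m$. Since $m_H\ge g\tau$, the theorem follows. ∎

### 2.4 Levels of arcs: proof of Theorem 1

#### 2.4.1 Heights and levels

Let $M$ be an Eulerian plane multidigraph. A *height function* of $M$ assigns an integer to each face so that the face on the left of any arc is exactly 1 higher than the face on its right. The *level* of an arc is the height of the face on its left.

Winding numbers provide height functions. For a set $\mathcal C$ of cycles and a point $p$ not on them, let $w_{\mathcal C}(p)$ be the number of counterclockwise cycles of $\mathcal C$ enclosing $p$ minus the number of clockwise ones. If $\mathcal C$ is a decomposition of $M$, then $w_{\mathcal C}$ is a height function of $M$.

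As we turn counterclockwise around a vertex, the height rises by 1 at each outgoing arc and falls by 1 at each incoming arc. The arcs of level $\ell$ are the steps between heights $\ell-1$ and $\ell$. This gives the following.

**Observation 5.** *Let $v$ be a vertex of $M$.*

1. *The arcs at $v$ of any one level alternately enter and leave $v$.*
2. *If all the arcs at $v$ alternate, then the heights around $v$ differ by at most 1.*
3. *If the heights around $v$ differ by at most $k$, then the levels at $v$ lie among $k$ consecutive integers.*

The proof of Theorem 1 rests on one lemma.

**Lemma 6.** *Let $M$ be an Eulerian plane multidigraph with a height function. Then $M$ has a maximum decomposition in which each cycle has all its arcs at the same level.*

*Proof of Theorem 1 assuming Lemma 6.* We use induction on the order of $D$. If $D$ has no cycle, take the empty set. Otherwise let $C=v_1\dots v_k$ be a cycle and put $\mathcal N_0=\{C\}$. For $1\le i\le k$, induction gives a normal set $\mathcal N_i$ of $D-v_i$ with
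$$|\mathcal N_i|\ge\mathrm{fvs}(D-v_i)\ge\tau-1.$$
Every vertex is avoided by one of these $k+1$ sets: $v_i$ by $\mathcal N_i$, and each vertex outside $C$ by $\mathcal N_0$.

Replace each arc of $D$ by parallel copies drawn side by side, one for each $\mathcal N_i$ that uses it, and let each $\mathcal N_i$ use its own copies. We obtain an Eulerian plane multidigraph $M$, decomposed into at least $k(\tau-1)+1$ cycles. Give it the height function
$$h=w_{\mathcal N_0}+\dots+w_{\mathcal N_k}.$$
Around any vertex, each summand varies by at most 1, by Observation 5(2), and at least one summand is constant. So $h$ varies by at most $k$. By Observation 5(3), *two arcs at the same vertex whose levels are congruent modulo $k$ have the same level.*

By Lemma 6, $M$ has a decomposition into at least $k(\tau-1)+1$ cycles, each within one level. Sort these cycles by their level modulo $k$. Some class $\mathcal N$ has at least $\tau$ cycles. At any vertex it uses, $\mathcal N$ contains exactly the arcs of one level, and these alternate by Observation 5(1).

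The copies of an arc of $D$ are consecutive around their tail and all leave it, so alternation allows $\mathcal N$ to use at most one of them. Hence $\mathcal N$ is a normal set of $D$. ∎

#### 2.4.2 Proof of Lemma 6

We use induction on the number of arcs, discarding isolated vertices. There is nothing to prove if $M$ has no arc. Among all cycles that occur in maximum decompositions, choose a cycle $C$ enclosing the fewest faces. Let $\mathcal C$ be a maximum decomposition containing $C$.

We claim that the interior of $C$ is a face. If not, some arc $e$ lies inside $C$. Let $C'$ be the cycle of $\mathcal C$ through $e$, and define a cycle $C''$ as follows.

- If $C'$ has at most one vertex on $C$, let $C''=C'$.
- Otherwise, take the subpath of $C'$ through $e$ that meets $C$ exactly in its two ends, and close it into a cycle $C''$ along $C$.

In both cases $C''$ contains $e$ and lies in the closed disc bounded by $C$. So it encloses fewer faces than $C$, and it misses an arc of $C$. The arcs of $C\cup C'$ outside $C''$ thus form a nonempty Eulerian multidigraph, which decomposes into at least one cycle. Replacing $C$ and $C'$ by these cycles and $C''$ gives a maximum decomposition containing $C''$. This contradicts the choice of $C$ and proves the claim.

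Let $F$ be the face inside $C$. It lies on the same side of every arc of $C$. Hence these arcs all have the same level, and the faces across them from $F$ all have the same height.

Delete the arcs of $C$. This merges $F$ with those faces, and we give the merged face their common height. The result is a height function in which every remaining arc keeps its level. By induction, the remaining arcs decompose into at least $|\mathcal C|-1$ cycles, each within one level. Adding $C$ completes the proof. ∎

## 3 Lower bounds: coatings of small skeletons

### 3.1 Skeletons and coatings

Definition and Lemma 7 below come from [3], except that we do not require the skeleton to be embedded. We include the proof for completeness.

Let $G$ be a simple graph, the *skeleton*. For each vertex $v$, take a cycle $C_v$ with arcs $(v,i)\to(v,i+1)$ for $i\in\mathbb Z_g$. Give the edges at $v$ *positions* in $\mathbb Z_g$, no two equal or consecutive. For each edge $uv$, with position $i$ at $u$ and $j$ at $v$, identify $(u,i)$ and $(v,j)$ into a *link vertex*, and add the *link arcs*
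$$(u,i-1)\to(v,j+1)\qquad\text{and}\qquad(v,j-1)\to(u,i+1).$$
The result is an oriented graph of order $n=gn_G-m_G$, called a *coating* of $G$.

If $G$ is plane and the positions are in clockwise order around every vertex, then the coating is planar and every $C_v$ bounds a face. Indeed, draw each $C_v$ clockwise around $v$, and draw the link arcs on the two sides of each point of contact.

**Lemma 7** ([3]). *Every coating $D$ of $G$ satisfies $\mathrm{fvs}(D)\ge n_G$.*

*Proof.* Take a minimum feedback vertex set $S$ with the fewest link vertices, and suppose that it contains a link vertex $s$. Let $a_1b_1$ and $a_2b_2$ be the link arcs beside $s$. The in-neighbours of $s$ are $a_1,a_2$, its out-neighbours are $b_1,b_2$, and none of these is a link vertex.

By the choice of $S$, some cycle avoids $S-s+a_1$. It enters $s$ from $a_2$. It leaves $s$ to $b_1$, since otherwise the arc $a_2b_2$ would shorten it to a cycle avoiding $S$. So $D-S$ has a path from $b_1$ to $a_2$, and by symmetry one from $b_2$ to $a_1$. With the two link arcs they form a closed walk in $D-S$, a contradiction.

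Thus $S$ has no link vertex, and each of its vertices lies on only one of the $n_G$ cycles $C_v$. ∎

### 3.2 The basic block

Let $t=\lfloor g/2\rfloor$. Draw $K_{2,t}$ with $x$ at the bottom, $y$ at the top, and their common neighbours $w_1,\dots,w_t$ from left to right. The edge $xw_i$ has position $2i$ at $x$ and $0$ at $w_i$. The edge $yw_i$ has position $-2i$ at $y$ and $t$ at $w_i$. These positions are in clockwise order, so they define a plane coating $B$.

**Lemma 8.** *$B$ has digirth $g$. If $g\ge9$ is odd, then every closed walk of $B$ through both $s=(w_1,2)$ and $s'=(w_t,-2)$ has length at least $g+2$.*

*Proof.* Deleting $C_x$ and $C_y$ leaves the disjoint paths
$$P_i=(w_i,1)\dots(w_i,t-1)\qquad\text{and}\qquad Q_i=(w_i,t+1)\dots(w_i,g-1).$$
Each can be entered only at its first vertex and left only at its last. The path $P_i$ leads from $C_x$ to $C_y$, and $Q_i$ leads back. So a cycle other than $C_x$ and $C_y$ contains some $P_i$, some $Q_j$, and a vertex of each of $C_x$ and $C_y$. It has at least $(t-1)+(g-t-1)+2=g$ vertices.

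Now let $g=2t+1\ge9$. A closed walk through $s$ and $s'$ contains $P_1$ and $Q_t$. The path $P_1$ leads from $\{(x,1),(x,2)\}$ to $\{(y,-2),(y,-1)\}$. The path $Q_t$ leads from $\{(y,0),(y,1)\}$ to $\{(x,-1),(x,0)\}$. These four sets are disjoint, so the walk has at least $g+2$ vertices. ∎

### 3.3 Large digirth: proof of Theorem 4 for $g\ge8$

Here $t\ge4$. We first define a coating $U$. If $g$ is even, let $U=B$.

If $g$ is odd, take two copies of the skeleton of $B$. Join the copies of $w_1$ by an edge with position $2$ at both ends, and the copies of $w_t$ by an edge with position $-2$ at both ends. These positions point into the outer face of $K_{2,t}$, so the resulting coating $U$ is plane. It consists of two copies of $B$ sharing $s$ and $s'$, together with four new link arcs.

This digraph also has digirth $g$. To see this, let $Z$ be a cycle contained in neither copy. Map $Z$ to $B$, replacing each new link arc by the path of length 2 through $s$ or $s'$. We get a closed walk $W$ that passes through $\{s,s'\}$ at least twice, because $Z$ changes copy at least twice.

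- If $W$ passes twice through the same vertex, it splits into two closed walks, so $|Z|\ge|W|-4\ge2g-4\ge g$.
- Otherwise $W$ passes once through each of $s$ and $s'$, so $|Z|\ge|W|-2\ge g$ by Lemma 8.

The skeleton $G$ of $U$ has $(n_G-1,m_G)=(t+1,2t)$ for even $g$, and $(n_G-1,m_G)=(g+2,2g)$ for odd $g$. In both cases
$$(g+2)\,m_G=2g\,(n_G-1).\tag{1}$$

Now chain any number of copies of $U$. Identify the cycle $C_{w_3}$ of each copy with the cycle $C_{w_2}$ of the next, matching $(w_3,i+2)$ with $(w_2,i)$. For odd $g$, take $w_2$ and $w_3$ in the first copy of $K_{2,t}$. Call the result $D$. It is planar, since each gluing is along two facial cycles.

A shared cycle carries the positions $0,2,t,t+2$, no two of which are equal or consecutive. So $D$ is a coating of the graph obtained by identifying the corresponding skeleton vertices. Both $m_G$ and $n_G-1$ are additive under these identifications, so (1) still holds.

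Gluing two digraphs of digirth $g$ along a cycle $C$ of length $g$ preserves the digirth. Indeed, a path in either digraph from $a\in C$ to $b\in C$ forms a closed walk with the path of $C$ from $b$ to $a$. It is therefore at least as long as the path of $C$ from $a$ to $b$. A cycle contained in neither digraph is a union of such paths, so it is at least as long as some closed walk on $C$.

Thus $D$ has digirth $g$. Lemma 7, the identity $n=gn_G-m_G$ and (1) give
$$\mathrm{fvs}(D)\ge n_G=\frac{(g+2)n-2g}{g^2}.\qquad∎$$

### 3.4 Small digirth: proof of Theorem 4 for $4\le g\le7$

For $g\in\{4,5\}$, the block $B$ has $4(g-1)$ vertices and $\mathrm{fvs}(B)\ge4$. Take disjoint copies of $B$.

For $g\in\{6,7\}$, we use a tube of hexagons. Draw $r$ concentric 4-cycles, the *rings*, with vertices $v_{a,b}$ for $1\le a\le r$ and $b\in\mathbb Z_4$, numbered outwards. Add a *rung* $v_{a,b}v_{a+1,b}$ whenever $a<r$ and $a+b$ is even. This skeleton is bipartite, and its only 4-cycles are the rings.

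At $v_{a,b}$, let position $0$ point outwards if $a+b$ is even and inwards otherwise. It is taken by the rung, if there is one. The two ring edges follow clockwise, at positions $g-4$ and $g-2$. Let $D$ be the resulting plane coating. Since $n_G=4r$ and $m_G=6r-2$, Lemma 7 gives
$$\mathrm{fvs}(D)\ge n_G=\frac{n-2}{g-3/2}.$$

It remains to check the digirth. A cycle $Z$ other than the cycles $C_v$ follows a closed walk in the skeleton. When this walk enters $v$ at position $p$ and leaves at position $q$, the cycle $Z$ runs through the vertices of $C_v$ strictly between $p$ and $q$. So each visit contributes at least one vertex. There are three cases.

- If $p=q$ at some visit, that visit contributes $g-1$ vertices, so $|Z|\ge g$.
- If the walk never turns back and uses a rung, it has length at least 6. The visit after the rung contributes at least $g-5$ vertices, so $|Z|\ge g$.
- Otherwise the walk goes around a ring, and position $0$ lies alternately on its left and on its right. Two visits then run from $g-2$ through $0$ to $g-4$, so $|Z|\ge2(g-3)\ge g$. ∎

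## 4 Conclusion

Theorems 2 and 4 recover the two-sided estimate of [3]: for $g=6$ and for $g\ge8$, the supremum of $\mathrm{fvs}(D)/n$ over planar digraphs of digirth $g$ lies between $\frac{g+2}{g^2}$ and $\frac1{g-2}$.

The digraphs of Section 3.3 have $m=gn_G+2m_G$ arcs, so (1) gives $g(n-2)-m=g(g-3)n_G$. Hence they attain the bound of Theorem 3, and their minimum feedback vertex sets have size exactly $\frac{(g+2)n-2g}{g^2}$. It is conjectured in [3] that no planar digraph of digirth $g$ exceeds this value. Our arguments do not settle that conjecture.
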